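\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\vp{\varepsilon}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\m{\mathfrak{m}}
\def\q{{\bf q}}
\def\cc{{\bf c}}
\def\C{\mathcal{C}}

\title{Gaskets of random planar maps decorated by\\ the Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider bipartite planar maps with bounded face degrees, weighted by the partition function $(\det\Delta)^{-1/2}$ of the discrete Gaussian free field. This is Polyakov's string in dimension one, for which no exact solution is known. We prove that its perimeter exponent is either the subcritical value $3/2$ or the value $2$ predicted by Liouville quantum gravity at central charge one. The random current of the field defines a gasket which is exactly a Boltzmann map, and potential theory shows that this gasket can be neither dense nor dilute. We also prove that the weight $(\det\Delta)^{-\cc/2}$ never gives the exponent $5/2$ of pure gravity when $0<\cc<2$.
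\end{abstract}

\section{Introduction}

\subsection{Maps decorated by the Gaussian free field and their gaskets}\label{s:model}

The standard discretisation of the bosonic string \cite{ADF85,KKM85} weights a planar map $\m$ by $T(\m)^{-\cc/2}$. Here $T(\m)$ is the number of spanning trees of $\m$, or equivalently the determinant of its Laplacian. For $\cc\le1$, such maps are expected to converge at criticality to Liouville quantum gravity with the parameter $\gamma\le2$ given by $\cc=25-6(2/\gamma+\gamma/2)^2$, and hence to have perimeter exponent $1+4/\gamma^2$. See \cite{KPZ88,GRV19} and Question 7.1 of \cite{APPS22}. The values $\cc=0$ and $\cc=-2$ are exactly solvable. The value $\cc=1$, which corresponds to one Gaussian free field (GFF), is not expected to be. Its predicted exponent is $2$, as for the $O(2)$ loop model \cite{Kam24}.

Let $\q=(q_k)_{k\ge1}$ be a finitely supported sequence of non-negative numbers, with $q_{k_0}>0$ for some $k_0\ge2$. From now on $\Delta=2\max\{k:q_k>0\}$. For a rooted bipartite planar map $\m$ with root face $f_r$, set
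$$
w(\m)=T(\m)^{-\cc/2}\prod_{f\ne f_r}q_{\deg(f)/2},\qquad W^{(\ell)}=\sum_{\m:\ \deg(f_r)=2\ell}w(\m),\qquad W^{(0)}=1 .
$$
We call $\q$ \emph{admissible} if all the $W^{(\ell)}$ are finite, and we then write $\P^{(\ell)}$ for the law $w/W^{(\ell)}$. Except in Theorem \ref{th:c} and Section \ref{s:c}, we take $\cc=1$.

We work on the dual graph, which also has $T(\m)$ spanning trees. Let $\partial$ be its vertex corresponding to $f_r$, and call the other vertices \emph{inner}. We often split $\partial$ into $2\ell$ \emph{terminals} of degree one, placed on a circle around the graph. The neighbour of a terminal $a$ is denoted by $v_a$. An edge joining two terminals is a \emph{chord}. Let $\phi$ be the GFF with unit conductances and $\phi_\partial=0$. Expanding each factor $e^{\phi_v\phi_{v'}}$ as a power series gives
\begin{equation}\label{eq:current}
T(\m)^{-1/2}=\int\prod_{vv'}e^{-(\phi_v-\phi_{v'})^2/2}\prod_v\frac{d\phi_v}{\sqrt{2\pi}}
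=\sum_N\prod_e\frac1{N_e!}\prod_v\int_0^\infty x_v^{N_v}e^{-\deg(v)x_v^2/2}\,\frac{2\,dx_v}{\sqrt{2\pi}} .
\end{equation}
The sum is over \emph{currents}. These are the families of integers $N_e\ge0$ which vanish on the edges at $\partial$ and whose sum $N_v$ over the half-edges at each inner vertex $v$ is even. We use \eqref{eq:current} to extend $\P^{(\ell)}$ to a law on triples $(\m,N,x)$. Given $\m$, the field $x$ has the law of $|\phi|$.

A \emph{cluster} is a connected component of the graph formed by the inner vertices and the edges with $N_e>0$. Its outer region is the component of its complement which contains $\partial$. We \emph{fill} a cluster by adding everything which is not in its outer region, and its \emph{legs} are its half-edges which point into the outer region. The number of legs is even because all degrees are even. A maximal filled cluster is an \emph{island}. Contracting each island to a vertex and taking the dual produces a bipartite map, which we call the \emph{gasket}.

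Let $\hat q_k$ be the total weight of the islands with $2k$ legs, one of them distinguished. The weight of an island is the product of the factors in \eqref{eq:current}, and of the factors $q_{\deg(v)/2}$, over its edges and vertices. Edges outside the islands have weight one, and any island may be substituted for any other with the same number of legs. Therefore
\begin{equation}\label{eq:gasket}
W^{(\ell)}=\sum_{\mathfrak g:\ \deg(f_r)=2\ell}\ \prod_{f\ne f_r}\hat q_{\deg(f)/2}.
\end{equation}
So the gasket is a Boltzmann map with weight sequence $\hat\q$, and given the gasket the islands are independent. In particular, $c_\q=\lim W^{(\ell+1)}/W^{(\ell)}$ exists when $\q$ is admissible \cite[Lemma 3.13]{Cur23}. We define the \emph{perimeter exponent} by
$$
a_\q=\sup\{s:\ W^{(\ell)}=O(c_\q^\ell\,\ell^{-s})\}.
$$

\subsection{Main results}

\begin{theorem}\label{th:main}
Let $\cc=1$ and let $\q$ be admissible. Then exactly one of the following holds.
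\begin{itemize}
\item The gasket is subcritical: $W^{(\ell)}\sim C\,c_\q^{\ell}\,\ell^{-3/2}$ for some $C>0$.
\item The gasket is critical and $a_\q=2$. More precisely, for every $\vp>0$,
$$
W^{(\ell)}=O\Big(c_\q^\ell\,\frac{(\log\ell)^3}{\ell^2}\Big)\qquad\text{and}\qquad\limsup_{\ell\to\infty}\ \ell^{2+\vp}\,c_\q^{-\ell}\,W^{(\ell)}=\infty .
$$
\end{itemize}
\end{theorem}

A critical Boltzmann map can have any exponent in $(3/2,5/2]$. The theorem says that the GFF selects the predicted one, whatever the face weights are. Part of the proof applies to other central charges, for which \eqref{eq:gasket} also holds.

\begin{theorem}\label{th:c}
Let $0<\cc<2$ and let $\q$ be admissible. Then $a_\q<5/2$. If moreover $\cc\le1$, then $a_\q\in\{3/2\}\cup[2,5/2)$.
\end{theorem}

Two points are left open. First, we do not prove that the critical case of Theorem \ref{th:main} occurs. For quadrangulations it is expected to occur at the largest admissible value of $q_2$, but our arguments do not exclude that a branched polymer singularity is met first. Second, the lower bound holds along a subsequence, so we do not obtain regular variation.

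\subsection{Connections with other works}

The gasket decomposition is due to Borot, Bouttier and Guitter \cite{BBG12} for $O(n)$ loop models. For $n=2$, the exponent $2$ was obtained by Kammerer \cite{Kam24}, whose use of the Wiener--Hopf factorisation is our starting point, and for quadrangulations by A\"id\'ekon, Da Silva and Hu \cite{ADSH26}. For Fortuin--Kasteleyn maps with $q=4$, see \cite{DHPW25} and the convergence to critical Liouville quantum gravity in the preprint \cite{OAI26}. If the edges are given exponential lengths, the GFF model becomes matrix quantum mechanics, which was solved by physicists \cite{KM88}. Araya, Fredes and Sep\'ulveda \cite{AFS26} announce a rigorous solution of that model, and point out that the model with unit lengths should not be integrable.

All these results rest on an exact solution. In particular, for loop models $\hat q_k$ is an explicit function of the $W^{(\ell)}$. Here no such equation is available. To our knowledge, no perimeter exponent had been identified for the weight $T^{-\cc/2}$ with $0<\cc\le1$.

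Our gasket is suggested by the construction of $\mathrm{CLE}_4$ from the Brownian loop soup \cite{SW12}, since $N$ counts the edge crossings of a random walk loop soup \cite{LJ11,LW16}. We use Lupu's metric graph GFF \cite{Lup16} and two results of Lupu and Werner \cite{LW16,LW18}. The idea of exploring a percolation by peeling is due to Angel \cite{Ang03}, and we use Budd's version of the peeling process \cite{Bud16}.

\subsection{Outline}

Section \ref{s:wh} recalls the Wiener--Hopf factorisation and the peeling process. Section \ref{s:pot} gives three estimates from potential theory. The first says that a sign component of the GFF is unlikely to touch four boundary arcs many times each. In Section \ref{s:proof} we prove Theorem \ref{th:main}. If the gasket were dense, an island would violate this estimate. If it were dilute, we would view the sign components as a dependent percolation on the islands. The other two estimates prevent this percolation from being subcritical, and we deduce that its components would violate the first estimate. Section \ref{s:c} proves Theorem \ref{th:c}.

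The constants in $\lesssim$ and $\asymp$ may depend on $\q$ and on the exponent $\vp$ fixed in Section \ref{s:ring}, but on nothing else.

\section{Wiener--Hopf factorisation and peeling}\label{s:wh}

Fix an admissible $\q$. For $k\ge0$, set $\nu(k)=\hat q_{k+1}c_\q^k$ and $\nu(-k-1)=2W^{(k)}c_\q^{-k-1}$. We use the following facts, which hold for every admissible Boltzmann weight sequence; see \cite[Chapter 5]{Cur23} and \cite[Sections 2 and 3]{Kam24}. The measure $\nu$ is a probability on $\Z$. The first strict descending ladder height of the $\nu$-random walk has generating function $1-\sqrt{1-z}$, so that its renewal masses are $b_n=4^{-n}\binom{2n}n$. If $L$ is the first weak ascending ladder height, with $L=\infty$ if there is none, then
\begin{equation}\label{eq:wh}
1-\sum_k\nu(k)z^k=\sqrt{1-1/z}\ \big(1-\E[z^L;L<\infty]\big),\qquad|z|=1 .
\end{equation}
Let $\theta=\P(L=\infty)$. The gasket is critical when $\theta=0$, that is, when the walk oscillates. For $k\ge1$, define $\bar\nu(k)=\nu([k,\infty))$ and
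\begin{equation}\label{eq:pi}
\pi(k)=\theta k^{-1/2}+k^{-3/2}\sum_{n\ge1}\nu(n)\sqrt n\,(n\wedge k).
\end{equation}

\begin{lemma}\label{l:wh}
The sequence $k^{1/2}\pi(k)$ is non-increasing and $k^{3/2}\pi(k)$ is non-decreasing. Moreover,
$$
\nu(-k)\asymp\pi(k)/k,\qquad\nu((-\infty,-k])\asymp\pi(k),\qquad\bar\nu(k)\le\pi(k).
$$
If $\theta>0$, then $k^{3/2}\nu(-k)$ has a positive finite limit.
\end{lemma}

\begin{proof}
Write $\sqrt{1-z}=1-\sum_{k\ge1}a_kz^k$, so that $a_k\sim Ck^{-3/2}$ and $a_k-a_{k+1}\asymp k^{-5/2}$. Put $a_\infty=0$. The coefficient of $z^{-k}$ in \eqref{eq:wh} gives
$$
\nu(-k)=\E[a_k-a_{k+L}]\asymp k^{-5/2}\,\E[L\wedge k],
$$
and $\nu(-k)/a_k\to\theta$ by dominated convergence. By the duality lemma for random walks, $\P(L=i)=\sum_{n\ge i}\nu(n)b_{n-i}$. Since $\sum_{i=0}^n(i\wedge k)b_{n-i}\asymp\sqrt n\,(n\wedge k)$, we get $\E[L\wedge k]\asymp k^{3/2}\pi(k)$. The remaining assertions follow from \eqref{eq:pi}.
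\end{proof}

We use this lemma without mention to compare values of $\nu$ at negative integers.

The peeling process of the gasket takes the following form on the dual graph. The \emph{frontier} is a cyclic sequence of dangling half-edges, initially the terminals. Suppose that it has length $2\ell$. We choose one of its half-edges and reveal its other end.
\begin{itemize}
\item With probability $\nu(k)\,\nu(-\ell-k-1)/\nu(-\ell-1)$, we find an island with $2k+2$ legs. We reveal it, and its $2k+1$ other legs replace the chosen half-edge. We set $X=k$.
\item With probability $\frac12\nu(-k-1)\,\nu(-\ell+k)/\nu(-\ell-1)$, we \emph{hit} the half-edge of the frontier at distance $2k+1\le\ell$ on a given side. We reveal everything in the hole bounded by the $2k$ half-edges in between. We set $X=-k-1$.
\end{itemize}
The length of the frontier changes by $2X$. Given what has been revealed, the unexplored part has law $\P^{(\ell+X)}$, with the frontier as its set of terminals. The two ratios above are uniformly bounded and tend to $1$ as $\ell\to\infty$. Replacing them by $1$ defines the \emph{line model}, in which the terminals are indexed by $\Z$ and the steps $X$ are i.i.d.\ with law $\nu$. We write $S_t$ for the sum of the first $t$ steps.

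\section{Three estimates from potential theory}\label{s:pot}

For distinct terminals $a,b$ with inner neighbours, let $H(a,b)=\E[\phi_{v_a}\phi_{v_b}\mid\m]$. If $a$ is the end of a chord, let $H(a,b)=H(b,a)={\bf1}_{b=v_a}$. We write $H(I,J)=\sum_{a\in I,b\in J}H(a,b)$. Then $H(a,b)$ is the probability that the random walk started at $v_a$ exits at $b$, so that $\sum_{b\ne a}H(a,b)\le1$. The energy of a function is the sum of its squared increments along the edges. The harmonic extension of a function $f$ on the terminals has energy
\begin{equation}\label{eq:dn}
\sum_{\{a,b\}}H(a,b)\,|f(a)-f(b)|^2 .
\end{equation}
The graph cuts the disc into \emph{regions}, which correspond to the vertices of $\m$.

Give each edge $e$ an independent exponential variable $\omega_e$ of mean one. For $u\ge0$, an edge $e=vv'$ between inner vertices is \emph{$u$-open} if
$$
N_e>0\qquad\text{or}\qquad\omega_e\le x_vx_{v'}+u(x_v+x_{v'})+u^2/2 .
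$$
We say \emph{open} for $0$-open. By the coupling lemma of \cite{LW16}, given $\m$ and $x$, the open edges form the FK representation of the Ising model with couplings $x_vx_{v'}$. So $\phi$ is obtained from $x$ by giving independent uniform signs to the open components.

\begin{lemma}\label{l:four}
Let $I_1,\dots,I_4$ be disjoint arcs of terminals in cyclic order. Let $P_{13}$ be the number of pairs $(a,b)\in I_1\times I_3$ such that $v_a$ and $v_b$ are inner vertices in the same open component, and define $P_{24}$ similarly. Then $\E[P_{13}\wedge P_{24}\mid\m]\le2\Delta^2$.
\end{lemma}

\begin{proof}
Two inner vertices are in the same open component with probability $\frac2\pi\arcsin\rho\le\rho$, where $\rho$ is the correlation of $\phi$ at these vertices. The variances are at least $1/\Delta$, so $\E[P_{13}\mid\m]\le\Delta H(I_1,I_3)$, and similarly for $P_{24}$. It remains to show that $H(I_1,I_3)H(I_2,I_4)\le4\Delta^2$.

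Let $f$ minimise the energy among the functions equal to $0$ on $I_2$ and to $1$ on $I_4$. Its energy $C$ is at least $H(I_2,I_4)$ by \eqref{eq:dn}, and we may assume that $C>0$. The gradient of $f$ is divergence free outside $I_2\cup I_4$, so $f$ has a harmonic conjugate $f^*$, defined on the regions. It is constant along each of the two boundary arcs between $I_2$ and $I_4$, and the two constants differ by $C$. Assign to each vertex the value of $f^*/C$ on one of the regions incident to it. The resulting function is constant on $I_1$ and on $I_3$, with values differing by $1$. Its increment along an edge $e$ is at most $C^{-1}\sum|\nabla f(e')|$, where the sum is over the at most $2\Delta$ edges $e'$ sharing an endpoint with $e$. So its energy is at most $4\Delta^2/C$, and this bounds $H(I_1,I_3)$.
\end{proof}

Two terminals are \emph{$u$-linked} if they are joined by a chord, or if their neighbours are joined by a $u$-open path.

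\begin{lemma}\label{l:link}
For every terminal $a$, every set of terminals $J\not\ni a$ and every $u>0$,
$$
\P(a\text{ is $u$-linked to a terminal of }J\mid\m)\ge1-e^{-u^2H(a,J)/2}.
$$
\end{lemma}

\begin{proof}
The claim is clear if $a$ is the end of a chord, and other chords play no role. Extend $\phi$ to the edges by Brownian bridges. Given $\phi$ at the vertices, the local time at zero along $vv'$ exceeds $y\ge0$ with probability $\exp(-\frac12(x_v+x_{v'}+y)^2+\frac12(\phi_v-\phi_{v'})^2)$; see \cite[(1.1)]{LW18}. Hence the edges with zero local time have the law of the open edges, and the edges with local time at most $u$ have the law of the $u$-open edges.

Let $\delta(z)$ be the least local time at zero along a path from the point $z$ to $\partial$. Let $I(z)\le0$ be the supremum, over these paths, of the minimum of $\phi$ on the path. By \cite[Proposition 1]{LW18}, the fields $\delta$ and $-I$ have the same law. An edge contained in $\{\delta\le u/2\}$ has local time at most $u$. So the probability in the statement is at least the probability that $\phi>-u/2$ along some path from $a$ to $J$.

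This is in turn at least the probability that the GFF with boundary values $u/2$ on $\{a\}\cup J$ and $0$ elsewhere is positive along such a path. When there is no such path, flip the sign of the sign component of $a$. This maps these configurations, with their weights, onto all configurations with the value $-u/2$ at $a$. So the complementary probability is a ratio of two Gaussian partition functions, which equals $e^{-u^2H(a,J)/2}$ by \eqref{eq:dn}.
\end{proof}

The last estimate is averaged over the map. Let $d(a,b)$ be the distance along the cycle of terminals.

\begin{lemma}\label{l:tutte}
For $\ell$ large and every terminal $a$, we have $\sum_{b\ne a}d(a,b)^2\,\E^{(\ell)}[H(a,b)]\gtrsim\ell$.
\end{lemma}

\begin{proof}
Send the terminals to the $2\ell$-th roots of unity, in order. Let $z$ be the harmonic extension and $\mathcal E$ its energy. By \eqref{eq:dn} and invariance under rotation, it suffices to prove that $\E^{(\ell)}[\mathcal E]\gtrsim1$.

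The graph has no bridge, since its degrees are even. So a region $R$ is bounded by $d_R$ distinct edges and by at most $d_R$ arcs of the circle. Let $D_R$ be the diameter of the image of its vertices under $z$. Its boundary is mapped to a closed polygon of signed area at most $d_RD_R^2$. These signed areas add up to the area of the regular $2\ell$-gon, so $\sum_Rd_RD_R^2\ge2$. Put $p=10$. The regions with $d_R<p$ contribute $O(\mathcal E+1/\ell)$. It remains to prove that
\begin{equation}\label{eq:big}
\E^{(\ell)}\Big[\sum_{R:\ d_R\ge p}d_RD_R^2\Big]\lesssim\E^{(\ell)}[\mathcal E].
\end{equation}

Fix $R$ with $d=d_R\ge p$. Choose $p$ of its edges so that their endpoints include two vertices realising $D_R$. There are at least $\binom{d-2}{p-2}$ choices. Subdivide each chosen edge by a new vertex, join the new vertices by a cycle inside $R$, and add $k_0-2$ empty self-loops at each of them. Let $\m'$ be the new map. Subdividing an edge multiplies $T$ by at most $2$. Adding an edge multiplies $T$ by one plus the effective resistance between its endpoints, which here is at most $3d$. Hence $w(\m)\lesssim d^{p/2}w(\m')$.

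Let $z'$ be the harmonic extension for $\m'$, and let $\lambda$ be its largest increment along an edge at a new vertex. Consider $z'-z$ on the old graph, with the terminals merged into $\partial$. Its Laplacian is a sum of $2p$ charges of modulus at most $\lambda$, located at the endpoints of the chosen edges. These charges add up to zero, because $z'$ is harmonic at the new vertices. The effective resistance between any two of these endpoints is at most $d$, so the oscillation of $z'-z$ is $O(d\lambda)$. The oscillation of $z'$ on these endpoints is $O(\lambda)$. Therefore $D_R\lesssim d\lambda$, and
$$
w(\m)\,d\,D_R^2\lesssim d^{\,p/2+3-(p-2)}\sum_{\text{choices}}w(\m')\lambda^2=\sum_{\text{choices}}w(\m')\lambda^2 .
$$
The map $\m'$ and its new cycle determine $\m$, $R$ and the choice. Since the inner degrees are bounded, each edge is incident to a bounded number of cycles of $p$ inner vertices. Summing over $\m$ and $R$ gives \eqref{eq:big}.
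\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{s:proof}

If $\theta>0$, Lemma \ref{l:wh} gives the first case of the theorem. We now assume that $\theta=0$. We must show that $\ell\pi(\ell)=O((\log\ell)^3)$, and that $\pi(\ell)$ is not $O(\ell^{-1-\vp})$ for any $\vp>0$.

\subsection{The gasket is not dense}\label{s:dense}

Set $\alpha(\ell)=\ell\,\nu([\ell,2\ell))$ and $\Pi(\ell)=\sum_{k\le\ell}\pi(k)$. Then $\alpha(\ell)\le\ell\pi(\ell)\le\Pi(\ell)$.

\emph{Step 1.} We show that
\begin{equation}\label{eq:alpha}
\alpha(\ell)^4\lesssim\Pi(\ell)^3 .
\end{equation}
We may assume that $\ell$ is large. Under $\P^{(\ell)}$, call an island large if it has $2k+2$ legs with $k\in[\ell,2\ell)$. A contact of an island is a terminal joined by an edge to one of its legs. An island and $p$ of its contacts cut out $p$ holes. Suppose that the $i$-th hole is bounded by $s_i$ terminals and $t_i$ legs, with $s_i+t_i=2m_i$. By \eqref{eq:gasket}, for given contacts, $k$ and $(t_i)$, this configuration has probability
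$$
\frac{\hat q_{k+1}}{W^{(\ell)}}\prod_{i=1}^pW^{(m_i)}\asymp\frac{\nu(k)}{\nu(-\ell)}\prod_{i=1}^p\nu(-m_i-1)\qquad(p\le6).
$$
Here $\sum m_i=\ell+k+1-p$, so the factor of the largest hole is of order $\nu(-\ell)$. Summing the factor of any other hole over $(s_i,t_i)$ gives $O(\Pi(\ell))$, and there are $2\ell$ positions for the first contact. Hence, if $n$ denotes the number of contacts of an island,
$$
\E^{(\ell)}\sum_{\text{large islands}}n^6\lesssim\sum_{p=1}^6\alpha(\ell)\Pi(\ell)^{p-1}\lesssim\Pi(\ell)^6 .
$$
Divide the terminals into four arcs of nearly equal lengths, and let $n_i$ be the number of contacts in the $i$-th arc. There are of order $\ell^4$ choices of one contact in each arc, and of order $\ell^3$ choices of $(t_i)$. Each factor $\nu(-m_i-1)$ is $\gtrsim\nu(-\ell)$. Hence
$$
\E^{(\ell)}\sum_{\text{large islands}}n_1n_2n_3n_4\gtrsim\alpha(\ell)\big(\ell^2\nu(-\ell)\big)^3\gtrsim\alpha(\ell)^4 .
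$$
All the legs of an island start from one open component, so $\sum(n_1n_3\wedge n_2n_4)\le P_{13}\wedge P_{24}$. Moreover $n_1n_2n_3n_4\le(n_1n_3\wedge n_2n_4)^{1/2}n^3$. The Cauchy--Schwarz inequality and Lemma \ref{l:four} now give \eqref{eq:alpha}.

\emph{Step 2.} Write $\alpha_i=\alpha(2^i)$. Since $\theta=0$, formula \eqref{eq:pi} gives
\begin{equation}\label{eq:smooth}
2^i\pi(2^i)\lesssim\sum_{i'\ge0}\alpha_{i'}2^{-|i'-i|/2},\qquad\Pi(2^i)\lesssim\sum_{i'\ge0}\alpha_{i'}2^{-(i'-i)_+/2}.
\end{equation}
Let $M_\delta=\sup_i\alpha_i(i+1)^{-3}2^{-\delta i}$. As $\Pi(\ell)\lesssim\sqrt\ell$, \eqref{eq:alpha} shows that $M_{3/8}<\infty$. Uniformly in $\delta\in[0,3/8]$, \eqref{eq:smooth} gives $\Pi(2^i)\lesssim M_\delta(i+1)^42^{\delta i}$, and then \eqref{eq:alpha} gives $M_{3\delta/4}\lesssim M_\delta^{3/4}$. Iterating, $M_\delta$ stays bounded as $\delta\to0$. So $\alpha_i\lesssim(i+1)^3$, and \eqref{eq:smooth} yields $\ell\pi(\ell)=O((\log\ell)^3)$. \qed

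\subsection{A dilute gasket has large islands}\label{s:ring}

In the rest of Section \ref{s:proof} we assume, for a contradiction, that for some $\vp\in(0,1/2)$,
\begin{equation}\label{eq:dilute}
\pi(k)=O(k^{-1-\vp}).
\end{equation}

\begin{lemma}\label{l:ring}
There is an integer $\Lambda\ge2$ such that $\bar\nu(\Lambda^i)\gtrsim\pi(\Lambda^i)$ for a set of integers $i$ of positive upper density.
\end{lemma}

\begin{proof}
\emph{Step 1.} Expand $T(\m)^{-1/2}H(a,b)$ as in \eqref{eq:current}. We get the same sum, except that the edges at $a$ and $b$ now carry one unit of current. By parity, $v_a$ and $v_b$ lie in the same cluster. Cut its island at all the edges with $N_e=1$ whose removal disconnects $v_a$ from $v_b$ in the cluster. This gives a chain of \emph{beads}. A bead is a filled cluster with two distinguished legs, each carrying one unit of current, which cannot be disconnected from each other in this way.

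Let $\mu(i,j)$ be $c_\q^{(i+j)/2}$ times the total weight of the beads with $i$ other legs on the left and $j$ on the right. The measure $\mu$ is symmetric and supported on the pairs with $i+j$ even. Let $U=\sum_{n\ge0}\mu^{*n}$, where the term $n=0$ accounts for a chord. If there are $s$ and $t$ terminals on the two sides between $a$ and $b$, then
\begin{equation}\label{eq:beads}
\E^{(\ell)}[H(a,b)]=\frac1{2\nu(-\ell-1)}\sum_{i,j:\ s+i\text{ even}}U(i,j)\ \nu\Big(-\frac{s+i}2-1\Big)\,\nu\Big(-\frac{t+j}2-1\Big).
\end{equation}
Multiply by $(s+1)^2$ and sum over $s<\ell$. Lemmas \ref{l:tutte} and \ref{l:wh} give, for $\ell$ large,
$$
1\lesssim\ell\pi(\ell)\sum_{i,j}U(i,j)\Big(1\wedge\frac\ell{i+j}\Big)^{3/2}.
$$
By \eqref{eq:dilute}, the mass $U(i+j\le M)$ is therefore not $O(M^{\vp/2})$. On the other hand it grows at most polynomially, by \eqref{eq:beads} with $\ell=2$ and the bounds $H\le1$ and $\nu(-k)\gtrsim k^{-5/2}$. Hence $\mu$ is a probability measure.

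Let $Z=i+j$ under $\mu$, and let $g(M)=\E[1\wedge(Z/M)]$. We have $U(i+j\le M)\le e/(1-\E[e^{-Z/M}])\lesssim1/g(M)$. So $g(M)\le M^{-\vp/2}$ for arbitrarily large $M$. Fix $\Lambda$ with $\Lambda^{\vp/2}\ge8$. Since $g(M)\ge g(M/\Lambda)/\Lambda$ always holds, the powers $M$ of $\Lambda$ such that
\begin{equation}\label{eq:drop}
g(M)\le g(M/\Lambda)/2
\end{equation}
have positive upper density among all powers of $\Lambda$.

\emph{Step 2.} Fix a large $M$ satisfying \eqref{eq:drop} and write $g=g(M/\Lambda)$. Then $\P(Z>M)\le g/2$, and so $\E[Z;Z\le M]\ge Mg/(2\Lambda)$. Given $Z\le M$, the numbers of left and right legs therefore have a common mean $m\in[Mg/(4\Lambda),M/2]$. Take $n\in[16M/m,32M/m]$ independent beads. With probability at least $(1-g/2)^n\gtrsim1$, they all have $Z\le M$. Given this, Chebyshev's inequality shows that the total numbers of left and right legs both lie in $[8M,48M]$ with probability at least $1/2$. If both are odd, we append a bead made of one vertex of degree $2k_0$ with one left leg. So, for $n$ or for $n+1$ beads, the following holds with probability $\gtrsim1$: each bead has $Z\le M$, and the two totals are even and lie in $[8M,49M]$.

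Close such a chain into a ring by joining its two free distinguished legs, and fill the region $F$ on its right with an arbitrary configuration. This produces an island whose legs are the left legs of the beads.

The island determines its decomposition into beads, up to cyclic shift. Indeed, the edges between beads are exactly the edges with $N_e=1$ which lie between $F$ and the outer region, so it suffices to recover $F$. Any other inner region $F'$ of the cluster lies inside a single bead. In a decomposition with respect to $F'$, all the legs of the other beads would belong to one bead. That bead would have more than $M$ legs, which is excluded.

Distinguishing a leg and dividing by the number of cyclic shifts, we obtain
$$
\bar\nu(M)\gtrsim\sum_{16M/m\le n\le32M/m}\frac Mn\,\nu(-M)\gtrsim\pi(M).\qedhere
$$
\end{proof}

\subsection{The gasket is not dilute}

We begin with some definitions. Given $(\m,N)$, the variables $\deg(v)x_v^2/2$ are independent Gamma variables with parameters $(N_v+1)/2\ge1/2$. We write each of them as the sum of independent Gamma variables $\gamma_h$ with parameter $1/(2\Delta)$, one for each half-edge $h$ at $v$, and of an independent non-negative remainder. The \emph{mark} of $h$ is $\xi_h=\sqrt{2\gamma_h/\Delta}$. The marks are i.i.d.\ given $(\m,N)$, and $\xi_h\le x_v$.

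A \emph{block} $B$ is an interval of terminals carrying independent marks with this law. An edge $e$ from $a\in B$ to an inner vertex $v$ is declared open if $\omega_e\le\xi_ax_v$. Let $\C(B)$ consist of $B$ and of the inner vertices joined to $B$ by open paths. A terminal $b\notin B$ is \emph{touched} if $v_b\in\C(B)$. An interval of legs of a newly revealed island is a block for the unexplored part. Since $\xi_h\le x_v$, the inner vertices joined to this block then lie in the open component of these legs.

When we peel, we also reveal the variables $x,\xi,\omega$ of the revealed part. A half-edge of the frontier is \emph{active} if it belongs to $B$, or if its vertex is joined to $B$ by a revealed open path. An \emph{exploration} of $B$ peels an active half-edge at each step, chosen as a function of the marks of $B$ and of what has been revealed. It stops at the first time $\zeta$ when no half-edge is active. A terminal outside $B$ which is hit during an exploration is touched.

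Let $D_t$ be the number of terminals outside $B$ which have left the frontier by time $t$. The remaining terminals of $B$ and the legs on the frontier form an interval, of length
$$
F_t=|B|+2S_t+D_t .
$$
In the line model, blocks end at position $0$ unless stated otherwise.

\medskip
\emph{Step 1: regular scales.} Put $s=1+\vp/2$. Take $M=\Lambda^i$ as in Lemma \ref{l:ring}, and let $M'$ maximise $k^s\bar\nu(k)$ over $k\ge M$. This is possible by \eqref{eq:dilute}. For $k\ge M'$, summing over dyadic intervals in \eqref{eq:pi} gives
$$
k^{3/2}\pi(k)\le M^{3/2}\pi(M)+\sum_{n\ge M}\nu(n)\sqrt n\,(n\wedge k)\lesssim M'^s\,\bar\nu(M')\,k^{3/2-s}.
$$
We call the integers $j=\lfloor M'/100\rfloor$ \emph{regular}. There are infinitely many of them, and they satisfy
\begin{equation}\label{eq:reg}
\bar\nu(100j)\asymp\pi(j),\qquad\pi(k)\lesssim(j/k)^s\,\pi(j)\quad\text{for }k\ge j .
\end{equation}
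Below, $j$ always denotes a large regular integer.

By \eqref{eq:dilute}, $\nu$ has a finite mean, which is zero because the walk oscillates. Fix $\rho\in(1,s)$. Lemma \ref{l:wh} and \eqref{eq:reg} give $\E[X^2;|X|\le j]\lesssim j^2\pi(j)$ and $\E[|X|^\rho;|X|>j]\lesssim j^\rho\pi(j)$. Split the steps accordingly and centre both parts. The inequalities of Doob and of von Bahr and Esseen then give
\begin{equation}\label{eq:max}
\E\Big[\max_{t\le\eta/\pi(j)}|S_t|^\rho\Big]\lesssim\eta^{\rho/2}j^\rho,\qquad0<\eta\le1 .
\end{equation}
The same bound holds for any centred random walk whose steps are bounded by $2|X|$.

\medskip
\emph{Step 2: explorations survive.} Let $B$ be a block of size $j$. Let $\tau$ be the first time $t$ at which $D_t\ge j$ or $t=\lfloor1/\pi(j)\rfloor$. We show that there is $p_0>0$, independent of $j$ and of the exploration, such that in the line model
\begin{equation}\label{eq:survive}
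\P(\zeta\ge\tau)\ge p_0 .
\end{equation}

Define $\C_u(B)$ like $\C(B)$, but using $u$-open edges between inner vertices. Let $p=\P(\omega\le\xi\xi')$, where $\xi,\xi'$ are independent marks. We first check that under $\P^{(\ell)}$, for any set $J$ of terminals outside $B$,
\begin{equation}\label{eq:wired}
\P(\C_u(B)\text{ touches }J)\ge p\,\P(\text{a terminal of $B$ is $u$-linked to a terminal of }J).
\end{equation}
Condition on $(\m,N)$. We may assume that no chord joins $B$ to $J$. Let $v_1,v_2,\dots$ be the inner neighbours of $B$. Let $A_i$ be the event that a $u$-open path joins $v_i$ to a neighbour of $J$ and avoids the other $v_{i'}$. The event on the right of \eqref{eq:wired} is the disjoint union of the events $A_i'=A_i\setminus\bigcup_{i'<i}A_{i'}$. For $i'\ne i$, the event $A_{i'}$ does not depend on $x_{v_i}$, so $A'_i$ is increasing in $x_{v_i}$. By the Harris inequality in this variable, given $A_i'$, a fixed edge from $B$ to $v_i$ is open with probability at least $p$. This proves \eqref{eq:wired}.

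Suppose that \eqref{eq:survive} fails for some $j$ and some exploration. Run it until time $\zeta\wedge\tau$, and let $D,F$ be the final values of $D_t,F_t$. Say that it is \emph{sealed} if $\zeta<\tau$ and every revealed $u$-open edge is open. Only finitely many edges are revealed, so we can fix $u>0$ such that it fails to be sealed with probability less than $p_0$. A step which increases $D_t$ decreases $F_t$, so $F\le2j+2\max_{t\le1/\pi(j)}|S_t|$. By \eqref{eq:max} and H\"older's inequality, we may choose $p_0$, independently of $j$, so that
$$
\E\big[\lceil F/j\rceil;\text{ not sealed}\big]<p/9 .
$$
By dominated convergence the same holds under $\P^{(\ell)}$ for $\ell$ large.

Let $\Phi(r)$ be the supremum over $\ell$ of the $\P^{(\ell)}$-probability that a terminal of $B$ is $u$-linked to a terminal at distance more than $r$ from $B$. Only $\ell>r$ contributes. Let $r$ be large, and suppose that $\C_u(B)$ touches such a terminal $b$ and that $D\le r/2$. Then the exploration is not sealed. Moreover, one of the $F$ half-edges is $u$-linked to $b$ in the unexplored part, as one sees from the last exit of the path from the revealed part. Cover these half-edges by $\lceil F/j\rceil$ intervals of length $j$. Each is at distance more than $r/3$ from $b$. The event $D>r/2$ requires one of the at most $1/\pi(j)$ steps to remove $r/2-j$ half-edges. So \eqref{eq:wired} and the Markov property give
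$$
p\,\Phi(r)\le C_j\,r^{-s}+\frac p9\,\Phi(r/3),
$$
where $C_j$ does not depend on $r$. Since $3^s<9$, it follows that $\Phi(r)=O(r^{-s})$.

Apply Lemma \ref{l:link} and recall that $H(a,J)\le1$. We get $\sum_{b:\,d(a,b)>r}\E^{(\ell)}[H(a,b)]=O(r^{-s})$, uniformly in $\ell$. Hence $\sum_bd(a,b)^2\,\E^{(\ell)}[H(a,b)]=O(\ell^{2-s})=o(\ell)$. This contradicts Lemma \ref{l:tutte} and proves \eqref{eq:survive}.

\medskip
\emph{Step 3: a block rarely touches four intervals many times.} From now on we work in the line model. Let $B$ be a block of size at most $13j$. Let $I_1,\dots,I_4$ be finite intervals on its right, in this order, at distance at least $j/50$ from $B$ and from each other. We claim that for any peeling with a bounded number of steps and any $K\ge1$,
\begin{equation}\label{eq:four}
\P\big(\text{the revealed part shows that $\C(B)$ touches $K$ terminals in each }I_i\big)\lesssim K^{-2}.
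\end{equation}
By symmetry the same holds on the left.

To prove this, we realise $B$ on an island. Peel the terminal $0$, and continue as follows. After finding an island, peel the middle one of its new legs. After a hit, peel the first half-edge beyond the one which was hit. A terminal $y>0$ is then at distance $y+R_t$ from the half-edge to be peeled, as long as this quantity stays positive. Here $R$ is a random walk whose step is $X$ for an island, $2X$ for a hit on the right, and $0$ for a hit on the left. It is centred.

By \eqref{eq:max} and \eqref{eq:reg}, for a small constant $\eta$, with probability at least $1/2$ we have $|R_t|\le j/200$ and $X<100j$ during the first $\eta/\pi(j)$ steps. Each step has $X\ge100j$ with probability $\asymp\pi(j)$. So with probability $\gtrsim1$, a first such step occurs within this time and before $|R|$ exceeds $j/200$. Take as $B$ the rightmost legs of this island, and run the given peeling. On the event in \eqref{eq:four}, a single open component contains the neighbours of $K$ original terminals in each of the disjoint intervals $I_i+[-j/200,j/200]$. For these intervals $P_{13}\wedge P_{24}\ge K^2$. Apply Lemma \ref{l:four} under $\P^{(\ell)}$ and let $\ell\to\infty$ to get \eqref{eq:four}.

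\medskip
\emph{Step 4: explorations last for a long time near their block.} Let $B$ have size $j$ and let $t_j=\lfloor\eta_0/\pi(j)\rfloor$. The \emph{lifetime} $\sigma$ of an exploration is the first time $t$ at which
$$
t=\zeta,\qquad\text{or}\quad D_t\ge j,\qquad\text{or}\quad|S_t|\ge j,\qquad\text{or}\quad t=t_j .
$$
We claim that if the constant $\eta_0$ is small enough, then every exploration satisfies
\begin{equation}\label{eq:life}
\P(\sigma=t_j)\ge p_0/2 .
\end{equation}
Let $\delta>0$ be small. Suppose that $\zeta\ge\tau$, that $\max_{t\le t_j}|S_t|<\delta j$ and that $\sigma<t_j$. Then $D_\sigma\ge j$, so at least $j/2$ terminals have disappeared on one side of $B$. Each step removes fewer than $4\delta j$ of them, and touches the farthest one that it removes. So each of four fixed intervals of length about $j/11$ on that side, placed as in Step 3, contains $\gtrsim1/\delta$ touched terminals. By \eqref{eq:four}, this has probability $O(\delta^2)$. We choose $\delta$ small, and then $\eta_0$ small using \eqref{eq:max}. Now \eqref{eq:life} follows from \eqref{eq:survive}.

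Let $I\subset[2j,100j]$ be an interval of $j$ terminals. For $t<\sigma$ we have $D_t<j$ and $F_t\le4j$. So step $t+1$ hits $I$ with conditional probability $\gtrsim j\nu(-j)\asymp\pi(j)$, and if it does then $\sigma=t+1$. Hence, for any events $A_t$ determined by the first $t$ steps,
\begin{equation}\label{eq:hit}
\P(\exists\,t<\sigma:\ A_t\text{ holds and step $t+1$ hits }I)\gtrsim\pi(j)\ \E\,\#\{t<\sigma:\ A_t\text{ holds}\}.
\end{equation}
Consider in particular the exploration which always peels the rightmost active half-edge. By \eqref{eq:life} and \eqref{eq:hit}, it hits $(20j,21j]$ during its lifetime with probability at least $2p_1$, for a constant $p_1>0$. Call a block \emph{fit} if this probability, given its marks, is at least $p_1$. A block is fit with probability at least $p_1$.

\medskip
\emph{Step 5: one touch brings many.} We show that there is $p_2>0$ with the following property. For every $K$, all large enough regular $j$, a block $B$ of size $j$ and an interval $I$ as above, some peeling with a bounded number of steps achieves the following with probability at least $p_2$:
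\begin{itemize}
\item it shows that $\C(B)$ touches $K$ terminals within distance $j$ of $I$;
\item the terminals outside $[-3j,\max I+j]$ remain on the frontier, and the two half-lines that they form are separated by at most $9j$ half-edges.
\end{itemize}
The point is that $p_2$ does not depend on $K$.

Let $m$ be large. Choose large regular integers $j_1<\dots<j_m<j_{m+1}=j$ one after the other, so that for each $k\le m$:
\begin{enumerate}
\item[(a)] $j_{k+1}\ge100j_k$ and $\bar\nu(100j_{k+1})\le\bar\nu(100j_k)/2$;
\item[(b)] the sum of $1+|X|$ over $t_{j_1}+\dots+t_{j_k}$ independent steps is at most $j_{k+1}/100$ with probability at least $1-1/(4m)$.
\end{enumerate}
A step has \emph{level} $k$ if $100j_k\le X<100j_{k+1}$. By (a) and \eqref{eq:reg}, this has probability $\asymp\pi(j_k)$. Number the new legs of such a step from the left. The legs $1,\dots,j_k$ form its \emph{spare block}, and the legs $10j_k+1,\dots,11j_k$ form its \emph{working block}. The step starts a \emph{task} of level $k$ if its spare block is fit and if the new edge $e$, with halves $h$ and $h'$, satisfies $\omega_e\le\xi_h\xi_{h'}$. The task is an exploration of the working block in the part which is unexplored at that time. It \emph{runs} until its lifetime, defined at scale $j_k$, has elapsed.

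At each step we peel the rightmost active half-edge of the most recently started running task. If no task is running, we peel the rightmost active half-edge for $B$. Let us check that this rule is consistent. The condition on $\omega_e$ makes $e$ open for $B$ and for all the tasks running when $e$ is revealed. By induction, the peeled half-edge is therefore active for $B$ and for all running tasks. So we have defined an exploration of $B$, whose lifetime we denote by $\sigma$. Each task is also an exploration of its own block, with a rule which depends only on its own history, so \eqref{eq:life} applies to it. For this purpose we let the tasks continue after time $\sigma$. A step of level $k$ ends all running tasks of level at most $k$, because of the condition on $|S_t|$. So the running tasks have distinct levels. Let $Y_t\le m$ be their number at time $t$.

We now bound $Y_t$ from below. We have $\E[\sigma]\ge p_0t_j/2$. The expected number of terminals of $B$ and of legs found in $t_j$ steps is $j+O(t_j)=O(t_j)$, since $\nu$ has a finite mean and $j\pi(j)\to0$. Each of them is peeled at most once. So, for a small constant $\xi_0>0$, the expected number of steps up to time $\sigma$ which peel a half-edge with mark at least $\xi_0$ is at least $p_0t_j/4$. Each such step starts a task of level $k$ with conditional probability $\gtrsim\pi(j_k)$. This task runs for $t_{j_k}$ steps with probability at least $p_0/2$. Tasks of level $k$ do not overlap, and at most one of those started by time $\sigma$ runs beyond it. Hence, for $j$ large,
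$$
\E\,\#\{t<\sigma:\text{ a task of level $k$ is running}\}\ge C^{-1}t_j\,\pi(j_k)\,t_{j_k}-t_{j_k}\ge2\kappa\,t_j ,
$$
where $C$ and $\kappa>0$ do not depend on $k$ or $m$. Sum over $k$. Since $Y_t\le m$ and $\sigma\le t_j$, we get $\E\,\#\{t<\sigma:Y_t\ge\kappa m\}\ge\kappa t_j$. By \eqref{eq:hit}, with probability at least $2p_2$, the exploration hits $I$ at a step before which at least $\kappa m$ tasks were running. The constant $p_2>0$ does not depend on $m$.

Consider one of these tasks, of level $k$. Its lifetime had not elapsed before the hit. So after the hit its spare block is intact. On its right come between $8j_k$ and $13j_k$ half-edges, and then the original terminals beyond the one which was hit. We now explore these spare blocks in increasing order of level, each for its lifetime and with the rightmost rule. Since the block of level $k$ is fit, its exploration hits a half-edge at distance in $(20j_k,21j_k]$ with conditional probability at least $p_1$.

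By (a) and (b), outside an event of probability $1/4$, for each $k\le m+1$ the explorations of levels less than $k$ change the frontier only within distance $j_k$ of the place of the hit, and change its length by less than $j_k$. We stop if this fails. Otherwise each spare block is still intact when its turn comes, and each success touches a new original terminal within distance $j$ of $I$. The spare blocks consist of legs whose vertices are in $\C(B)$, so these terminals are touched by $\C(B)$. For $m$ large in terms of $K$, there are at least $K$ successes with probability at least $1/2$. The second requirement holds as well, because $D_t<j$ and $F_t\le4j$ just before the hit.

\medskip
\emph{Step 6: conclusion.} Let $B=(-13j,0]$. For $1\le i\le4$, let
$$
B_i=(-j,0]-4(i-1)j,\qquad I_i=(10ij,\,10ij+j].
$$
Apply Step 5 to $(B_1,I_1),\dots,(B_4,I_4)$ in turn, each time in the unexplored part. Suppose that the first $i$ rounds succeed. Then $B_{i+1}$ and the terminals within distance $j$ of $I_{i+1}$ are still on the frontier, and the marks of $B_{i+1}$ have not been used. The terminals of $I_{i+1}$ are at distances between $2j$ and $100j$ from $B_{i+1}$ along the frontier. So Step 5 applies again.

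Thus, with probability at least $p_2^4$, the set $\C(B)$ touches $K$ terminals in each of the intervals $I_i+[-j,j]$. For $K$ large, this contradicts \eqref{eq:four}. So \eqref{eq:dilute} is impossible, and Theorem \ref{th:main} is proved. \qed

\section{Other central charges}\label{s:c}

\begin{proof}[Proof of Theorem \ref{th:c}]
Consider the unrooted oriented loops which move along the edges and avoid $\partial$. Give a loop the weight $\prod1/\deg(v)$, where the product is over its visits, divided by its number of cyclic symmetries. If $\mathcal L$ is the total weight of all loops, then \cite{LJ11}
$$
T(\m)^{-\cc/2}=e^{\cc\mathcal L/2}\prod_v\deg(v)^{-\cc/2}.
$$
Expanding the exponential gives a sum over finite collections of loops, and the associated law is the loop soup of intensity $\cc/2$. Let $N_e$ be the number of crossings of $e$, and define islands as before. The weight again factorises over the islands. So \eqref{eq:gasket} and Section \ref{s:wh} hold for every $\cc>0$. In particular $a_\q\in[3/2,5/2]$.

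For $\cc=1$, the crossing numbers have the law of the current in \eqref{eq:current}; see \cite[Section 2]{LW16}. For $\cc\le1$, given $\m$, the soup can be realised as a subset of the soup with $\cc=1$. So Lemma \ref{l:four} holds with clusters in place of open components. This is all that Section \ref{s:dense} uses. Therefore either $\theta>0$ and $a_\q=3/2$, or $a_\q\ge2$.

Now let $0<\cc<2$. In the proof of Lemma \ref{l:tutte} we have $w(\m)\lesssim d^{\cc p/2}w(\m')$, so that proof works with any integer $p\ge10$ such that $p(1-\cc/2)\ge5$. Suppose that $a_\q=5/2$, so that $\theta=0$ and \eqref{eq:dilute} holds. Write $H(a,b)$ as the sum of $\prod1/\deg(v)$ over the paths from $v_a$ to $v_b$, and add the crossings of the path to $N$. A bead now carries loops and one path between its distinguished legs, and \eqref{eq:beads} is unchanged. Closing a chain turns its path into a loop. This loop has no cyclic symmetry, because it crosses some edge exactly once. So the only change in the proof of Lemma \ref{l:ring} is a factor $\cc/2$ in the weight of a ring, and that lemma holds.

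Let $f(k)=k^{3/2}\pi(k)$, which is non-decreasing. For $M=\Lambda^i$ as in Lemma \ref{l:ring}, formula \eqref{eq:pi} gives
$$
f(M)-f(M/\Lambda)\ge\tfrac12M^{3/2}\,\bar\nu(M)\gtrsim f(M).
$$
These $i$ have positive upper density, so there is $\delta>0$ such that $f(k)\ge k^\delta$ for infinitely many $k$. Since $\nu(-k)\asymp k^{-5/2}f(k)$, we get $a_\q\le5/2-\delta$, a contradiction.
\end{proof}

\end{document}
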